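\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\LG}{\widetilde{LG}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\WZ}{\mathrm{WZ}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}

\title{A cochain proof that fusion spin structures\\
characterize string manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Waldorf proved that a spin manifold is string precisely when its free loop
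space has a spin structure with a compatible fusion product. We give a short
proof that uses no gerbes, no 2-gerbes and no connections on loop spaces. The
spin structure is written down as a product of sets, and its fusion product is
addition in $\R/\Z$. A singular 2-cochain supplies the smooth structure, and a
singular 1-cochain supplies the action of the central extension. The converse
is a Mayer--Vietoris argument on the 3-sphere.
\end{abstract}

\tableofcontents

\section{Introduction}

Witten's description of his genus as the index of a Dirac operator on the free
loop space $LM$ of a spin manifold $M$ \cite{Wit} presupposes that $LM$ is
itself spin. Following Killingback \cite{Kil}, this means that the looped frame
bundle lifts to the universal central extension of $L\Spin(n)$. The obstruction
is the image of $\frac12p_1(M)\in\h^4(M,\Z)$ under transgression,
\[
\tau\colon \h^{r}(X,\Z)\to\h^{r-1}(LX,\Z),\qquad
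\tau(x)=\int_{S^1}\mathrm{ev}^*x .
\]
Hence $LM$ is spin whenever $M$ is \emph{string}, that is, whenever
$\frac12p_1(M)=0$. McLaughlin obtained a partial converse.

\begin{theorem}[\cite{McL}]
A 2-connected spin manifold of dimension at least six is string if its loop
space is spin.
\end{theorem}

For general $\Spin(n)$-bundles over non-simply connected manifolds the converse
fails, by an example of Pilch and Warner \cite{PW}. Building on an idea of Stolz
and Teichner \cite{ST}, Waldorf repaired it by adding a \emph{fusion product} to
the spin structure. This is a multiplication that relates the three loops formed
by three paths with the same end points. His result is the subject of this
article.

\begin{theorem}[{\cite[Theorem 1.4]{Wal}}]\label{th:main}
For a spin manifold $M$ of dimension $n=3$ or $n>4$, a fusion spin structure on
$LM$ exists if and only if $M$ is string.
\end{theorem}

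The original proof rests on lifting gerbes, the multiplicative basic gerbe, the
Chern--Simons 2-gerbe, the existence of string connections, and the
transgression and regression functors of \cite{WalII}. It was later refined to
an equivalence of categories \cite{WalSG}. Kottke and Melrose \cite{KM1} avoid
2-gerbes and classify reparameterization-equivariant structures. They use the
holonomy of projective unitary bundles, bundle gerbes, and a strong notion of
regularity on loop spaces. They have also developed versions for continuous
loops, with an additional figure-of-eight condition, in terms of loop-fusion
cohomology and bigerbes \cite{KM2,KM3}. Ludewig \cite{Lud} proves an analogue
for spinor bundles, again with 2-gerbes.

Our proof starts from the following remark. If a loop is regarded as the
singular 1-cycle ``first half minus reversed second half'', then fusion of loops
is addition of cycles. Every formula that is linear in this cycle therefore
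respects fusion. With $E$ the frame bundle of $M$, we take as spin structure the
\emph{set} $LE\times\R/\Z$, with addition as its fusion product. The central
extension has the same description, and it acts by
\[
(\alpha,u)\cdot(\gamma,v)=(\alpha\gamma,\;u+v+f[\alpha,\gamma])
\]
for a singular 1-cochain $f$ on $E\times\Spin(n)$. The cochain is not required
to be continuous. The topology of the problem is carried by the smooth structure
on $LE\times\R/\Z$, which is not that of a product. Beyond the classical facts
needed to state Theorem~\ref{th:main}, we use only the Chern--Simons form,
Serre's exact sequence, and basic singular and sheaf cohomology.

Several ingredients are borrowed. Our 2-cochains are Cheeger--Simons characters
\cite{ChS} extended to all chains, as in \cite{HS}. That such objects give
circle bundles over loop spaces goes back to Gaw\k{e}dzki and Brylinski
\cite{Gaw,Bry}. Ordinary spin structures on $LM$ were studied with differential
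forms by Coquereaux and Pilch \cite{CP} and with differential characters by
Becker \cite{Bec}. The 3-form of Lemma~\ref{lem:forms} is the one studied by
Redden \cite{Red}. Central extensions are often described by discontinuous
cocycles, see \cite{Nee}. Finally, Section~\ref{sec:regression} is a \v Cech
version of Waldorf's regression \cite{WalII}, in the style of Cartier divisors.
What we add is the choice of coordinates in which all fusion products are
trivial, and the resulting formula for the action.

Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:tr} we pass
from cochains to fusion products and from fusion products to cohomology classes.
Section~\ref{sec:string} constructs the cochain $f$, and Section~\ref{sec:proof}
proves Theorem~\ref{th:main}. Like \cite{Wal}, this article is about existence
only; we do not reprove the classification results of \cite{WalSG,KM1}.

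\section{Fusion Spin Structures}\label{sec:def}

This section restates the definitions of \cite[Section 3]{Wal} in additive
notation. We put $\T:=\R/\Z$, and a \emph{circle bundle} is a smooth principal
$\T$-bundle. The group $G:=\Spin(n)$ is 2-connected with $\pi_3(G)\cong\Z$, and
we fix a generator $\kappa\in\h^3(G,\Z)$. Let $\pi\colon E\to M$ be the spin
frame bundle. Both conditions in Theorem~\ref{th:main} can be checked on each
component of $M$, so we assume that $M$ is connected.

For a manifold $X$ let $LX=C^\infty(\R/\Z,X)$. A \emph{path} is a smooth map
$[0,1]\to X$ that is constant near $0$ and near $1$. Two paths $\eta_1,\eta_2$
from $x$ to $x'$ form a loop $\eta_1\cup\eta_2$, which traverses $\eta_1$ and
then the reverse of $\eta_2$.

\begin{definition}
A \emph{fusion product} on a circle bundle $T$ over $LX$ consists of maps
\[
T_{\eta_1\cup\eta_2}\times T_{\eta_2\cup\eta_3}\to T_{\eta_1\cup\eta_3},
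\qquad (q,q')\mapsto q*q',
\]
one for each triple of paths with the same end points. They must be
$\T$-equivariant in each variable, associative, and smooth in the following
sense: if the triple is parameterized by a manifold $U$ so that the three loops
give smooth maps $U\to LX$, then $*$ is a smooth map of the pullback bundles.
\end{definition}

All chains below are smooth singular chains with integer coefficients. To a loop
$\alpha$ we assign the 1-cycle
\[
[\alpha]:=\alpha_+-\alpha_-,\qquad \alpha_\pm(t):=\alpha(\pm t/2),\quad
t\in[0,1].
\]
This assignment commutes with smooth maps, sends constant loops to zero, and
satisfies
\begin{equation}\label{eq:add}
[\eta_1\cup\eta_2]=\eta_1-\eta_2 .
\end{equation}
We fix a 2-chain in the disc $D^2$ bounding the cycle of the boundary loop, and
write $[\phi]$ for its image under a smooth map $\phi\colon D^2\to X$. Thus
$\partial[\phi]=[\partial\phi]$. For maps into a product we abbreviate
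$[(\alpha,\gamma)]$ to $[\alpha,\gamma]$.

We regard $\mathfrak{so}(n)$-valued forms as matrices of forms. Subscripts
indicate pullbacks; for example, $H_{gg'}$ is the pullback of $H$ along
$(g,g')\mapsto gg'$. With $\theta=g^{-1}dg$ and $\bar\theta=dg\,g^{-1}$ we put
\[
H:=\tfrac13\tr(\theta^3)\in\Omega^3(G),\qquad
\rho:=\tr(\theta_g\,\bar\theta_{g'})\in\Omega^2(G\times G),
\]
where $\tr$ is the multiple of the matrix trace for which $H$ represents
$\kappa$. These forms satisfy the Polyakov--Wiegmann identity
\begin{equation}\label{eq:pw}
H_{gg'}=H_g+H_{g'}-d\rho .
\end{equation}
The \emph{Wess--Zumino term} $\WZ(\Sigma)\in\T$ of a 2-cycle $\Sigma$ in $G$ is
the integral of $H$ over any 3-chain with boundary $\Sigma$.

As in \cite{Wal}, we use Mickelsson's model \cite{Mic} of the universal central
extension $\LG$. Its elements are classes $\langle\phi,z\rangle$, where $z\in\T$
and $\phi\colon D^2\to G$ is smooth and radially constant near the boundary.
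Equality, the group law and the fusion product are defined by
\begin{align}
\langle\phi,z\rangle=\langle\phi',z'\rangle
&\iff \partial\phi=\partial\phi'\ \text{ and }\ z-z'=\WZ([\phi]-[\phi']),
\label{eq:m1}\\
\langle\phi,z\rangle\cdot\langle\phi',z'\rangle
&=\Big\langle\phi\phi',\;z+z'-\int_{[\phi,\phi']}\rho\Big\rangle,
\label{eq:m2}\\
\langle\phi_{12},z\rangle*\langle\phi_{23},z'\rangle
&=\big\langle\phi_{13},\;
z+z'+\WZ([\phi_{13}]-[\phi_{12}]-[\phi_{23}])\big\rangle .
\label{eq:m3}
\end{align}
In the last line $\partial\phi_{ij}=\gamma_i\cup\gamma_j$ for three paths
$\gamma_i$ in $G$. The arguments of $\WZ$ are fundamental cycles of the spheres
that are glued from these discs in \cite{Wal}. The projection to $LG$ is
$\langle\phi,z\rangle\mapsto\partial\phi$. The smooth structure is given by the
local sections $\gamma\mapsto\langle\phi_\gamma,0\rangle$, where $\phi_\gamma$
is a disc with boundary $\gamma$ that depends smoothly on $\gamma$. The first
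Chern class of the universal extension is
\begin{equation}\label{eq:c1}
c_1(\LG)=\pm\tau(\kappa),
\end{equation}
see \cite[Section 4.4]{PS}; the sign will not matter.

The looped frame bundle $LE\to LM$ is a principal $LG$-bundle
\cite[Proposition 1.9]{SW}. A \emph{spin structure} on $LM$ is a principal
$\LG$-bundle $\cS\to LM$ with a smooth map $\sigma\colon\cS\to LE$ over $LM$
that is equivariant along $\LG\to LG$. The central subgroup $\T$ makes $\sigma$
a circle bundle.

\begin{definition}
A \emph{fusion spin structure} on $LM$ is a spin structure with a fusion product
on the circle bundle $\sigma\colon\cS\to LE$ such that
\begin{equation}\label{eq:compat}
(q_{12}\cdot\beta_{12})*(q_{23}\cdot\beta_{23})
=(q_{12}*q_{23})\cdot(\beta_{12}*\beta_{23})
\end{equation}
for all $q_{ij}\in\cS$ and $\beta_{ij}\in\LG$ for which the right-hand side is
defined.
\end{definition}

In \cite{Wal} the group $\T$ acts on the circle bundle $\sigma$ through its
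inversion. The two actions have the same fusion products.

\section{Transgression and Regression without Gerbes}\label{sec:tr}

An \emph{$r$-cochain} on $X$ is an arbitrary homomorphism from the group of
$r$-chains to $\T$. A differential form defines a cochain by integration modulo
$\Z$, and then $\delta=d$. We use repeatedly that \emph{a cochain which vanishes
on all cycles is a coboundary}. Indeed, such a cochain factors through
$\partial$, and a homomorphism from the boundaries to the divisible group $\T$
extends to all chains. In particular, a closed form with integral periods is a
coboundary.

\subsection{Fusion Products from Cochains}

Let $h$ be a 2-cochain on $X$ such that $\delta h=K$ for a 3-form $K$.

A \emph{family of $r$-chains} over a Fr\'echet manifold $U$ is a formal integer
combination of smooth maps $U\times\Delta^r\to X$. It is \emph{constant} if it
is a combination of maps that do not depend on the point of $U$. Boundaries of
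families are defined by the usual formula. The integral of a form over a family
is a smooth function on $U$, by differentiation under the integral sign.

A smooth map $\alpha\colon U\to LX$ gives a family $[\alpha]$ with
$\partial[\alpha]=0$. A \emph{filling} of $\alpha$ is a family $c$ of 2-chains
such that $\partial c-[\alpha]$ is constant.

\begin{lemma}\label{lem:fill}
Fillings exist locally on $U$. If $c$ and $c'$ are fillings of the same map,
then $h(c)-h(c')\colon U\to\T$ is smooth.
\end{lemma}

\begin{proof}
We may assume that $U$ is a convex neighbourhood of $0$ in a Fr\'echet space.
The prism operator of the contraction $(s,y)\mapsto sy$ assigns to each family
$c$ of $r$-chains a family $Ic$ of $(r+1)$-chains with
\[
c-c(0)=\partial Ic+I\partial c,
\]
and it preserves constant families. So $I[\alpha]$ is a filling of $\alpha$. The
difference $c''=c-c'$ of two fillings has constant boundary, and hence
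\[
h(c'')=\int_{Ic''}K+h\big(c''(0)+I\partial c''\big)
\]
is a smooth function plus a constant.
\end{proof}

Let $T_h$ be the set $LX\times\T$. For each open $U\subset LX$ with a filling
$c$ of its inclusion, we declare
\begin{equation}\label{eq:chart}
(\alpha,u)\mapsto\big(\alpha,\;u+h(c(\alpha))\big)
\end{equation}
to be a trivialization of $T_h$ over $U$. By Lemma~\ref{lem:fill} these sets
cover $LX$ and the transition functions are smooth, so $T_h$ is a circle bundle.
Fillings can be pulled back. Thus, by the same lemma, any filling $c$ of any
smooth map $U\to LX$ trivializes the pullback of $T_h$ smoothly, with fibre
coordinate $u+h(c)$.

\begin{proposition}\label{prop:fusion}
The formula
$(\eta_1\cup\eta_2,u)*(\eta_2\cup\eta_3,u'):=(\eta_1\cup\eta_3,u+u')$
defines a fusion product on $T_h$.
\end{proposition}

\begin{proof}
Only smoothness needs an argument. For a family of triples, choose locally
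fillings $c_{12}$ of $\eta_1\cup\eta_2$ and $c_{23}$ of $\eta_2\cup\eta_3$. By
\eqref{eq:add}, $c_{12}+c_{23}$ is a filling of $\eta_1\cup\eta_3$. In the three
corresponding trivializations $*$ is again addition.
\end{proof}

\subsection{The Central Extension}\label{sec:ext}

We choose a 2-cochain $w$ on $G$ with $\delta w=H$. A cochain with the same
value on all 2-simplices is closed, so we can arrange that $w$ vanishes on the
constant simplex at $1\in G$. By \eqref{eq:pw} the cochain
$w_g+w_{g'}-w_{gg'}-\rho$ is closed. Since $\h_2(G\times G)=0$, there is a
1-cochain $k$ on $G\times G$ with
\begin{equation}\label{eq:k}
\delta k=w_g+w_{g'}-w_{gg'}-\rho .
\end{equation}

\begin{lemma}\label{lem:ext}
The map $\langle\phi,z\rangle\mapsto(\partial\phi,\,z-w[\phi])$ is a
fusion-preserving isomorphism $\LG\to T_w$ of circle bundles. It turns the group
law into
\[
(\gamma,v)\cdot(\gamma',v')=(\gamma\gamma',\;v+v'+k[\gamma,\gamma']).
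\]
\end{lemma}

\begin{proof}
On 2-cycles we have $\WZ=w$. Hence the map is well defined and bijective by
\eqref{eq:m1}, and it turns \eqref{eq:m3} into addition. The group law follows
from \eqref{eq:m2} on evaluating \eqref{eq:k} on $[\phi,\phi']$. Finally, the
map is $\T$-equivariant, and it sends a local section
$\langle\phi_\gamma,0\rangle$ to the zero section of the trivialization
\eqref{eq:chart} given by the filling $[\phi_\gamma]$. So it is a
diffeomorphism.
\end{proof}

From now on we identify $\LG$ with $T_w$. The central element $v\in\T$ becomes
$(1,v)$.

\subsection{Cohomology Classes from Fusion Products}\label{sec:regression}

\begin{proposition}\label{prop:reg}
Let $X$ be a connected manifold, let $T$ be a circle bundle over $LX$ with a
fusion product, and let $\psi\colon S^3\to X$ be smooth. If
$c_1(L\psi^*T)=\tau(\nu)$ for a generator $\nu$ of $\h^3(S^3,\Z)$, then
$\psi^*\colon\h^3(X,\Z)\to\h^3(S^3,\Z)$ is surjective.
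\end{proposition}

For the proof, consider on a manifold $Y$ the sheaf of \emph{all} $\T$-valued
functions, and let $\cQ$ be its quotient by the subsheaf $\underline\T$ of
smooth functions. The connecting homomorphisms
\[
\cl\colon\h^r(Y,\cQ)\to\h^{r+1}(Y,\underline\T)\cong\h^{r+2}(Y,\Z)
\]
commute with pullback along smooth maps and, up to sign, with Mayer--Vietoris
coboundaries. An arbitrary section of a circle bundle $N\to Y$, read in smooth
local trivializations, defines an element of $\h^0(Y,\cQ)$, which we call its
\emph{divisor}. The local representatives differ by the transition functions of
$N$, so $\cl$ sends the divisor to $\pm c_1(N)$.

\begin{proof}
Let $x_0$ be the image under $\psi$ of the north pole. For each $x\in X$ choose
a path $\eta_0$ from $x_0$ to $x$, and for every path $\eta$ from $x_0$ to $x$
choose $q(\eta)\in T_{\eta\cup\eta_0}$. Define
$s(\eta_1,\eta_2)\in T_{\eta_1\cup\eta_2}$ by
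$s(\eta_1,\eta_2)*q(\eta_2)=q(\eta_1)$. Associativity gives
\begin{equation}\label{eq:s}
s(\eta_1,\eta_2)*s(\eta_2,\eta_3)=s(\eta_1,\eta_3).
\end{equation}

A \emph{path system} for a smooth map $\chi\colon Y\to X$ is an open cover
$(U_i)$ of $Y$ with smooth families of paths $\eta_i(y)$ from $x_0$ to
$\chi(y)$, for $y\in U_i$. Any cover by coordinate balls carries one. Let
$t_{ij}\in\cQ(U_i\cap U_j)$ be the divisor of the section $s(\eta_i,\eta_j)$ of
$(\eta_i\cup\eta_j)^*T$. By \eqref{eq:s} and the smoothness of $*$, this is a
\v Cech cocycle. Its class $t(\chi)\in\h^1(Y,\cQ)$ does not depend on the path
system, because the union of two path systems is another one. Path systems pull
back, so $t(\psi)=\psi^*t(\id_X)$. Thus $\cl\,t(\psi)$ lies in the image of
$\psi^*$, and it suffices to show that it is a generator.

Let $U_+,U_-\subset S^3$ be the complements of the south and the north pole,
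respectively. For $y\in U_+$ let the path $\mu_+(y)$ follow the meridian from
the north pole to $y$. For $y\in U_-$ let $\mu_-(y)$ follow a fixed meridian
from the north pole to the south pole, and then the meridian from there to $y$.
The paths $\psi\circ\mu_\pm$ form a path system with two open sets, so $t(\psi)$
is, up to sign, the Mayer--Vietoris coboundary of $t_{+-}$. Hence
$\pm\cl\,t(\psi)$ is the image of
\[
c_1(\ell^*L\psi^*T)=\ell^*\tau(\nu),\qquad
\ell:=\mu_+\cup\mu_-\colon U_+\cap U_-\to LS^3,
\]
under the Mayer--Vietoris isomorphism $\h^2(U_+\cap U_-,\Z)\to\h^3(S^3,\Z)$. Up
to sign, the value of $\ell^*\tau(\nu)$ on the equator $S^2$ is the degree of
the map $S^1\times S^2\to S^3$ adjoint to $\ell$. The loop $\ell(y)$ runs down
the meridian through $y$ and returns along the fixed one. So a generic point has
exactly one preimage, and the degree is $\pm1$.
\end{proof}

\section{String Classes and the Chern--Simons Form}\label{sec:string}

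Fix $p_0\in E$ and let $\iota\colon G\to E$, $g\mapsto p_0g$. Since $G$ is
2-connected, we have for $R=\Z$ and $R=\R$ Serre's exact sequence
\begin{equation}\label{eq:serre}
\h^3(M,R)\xrightarrow{\ \pi^*\ }\h^3(E,R)\xrightarrow{\ \iota^*\ }\h^3(G,R)
\longrightarrow\h^4(M,R).
\end{equation}
For $R=\Z$ the last map sends $\kappa$ to $\pm\frac12p_1(M)$. For $n>4$ this is
because $\frac12p_1$ generates $\h^4(BG,\Z)$, see \cite[Section 2]{Red}. For
$n=3$ it holds because $\h^4(M,\Z)=0$. Therefore $M$ is string if and only if
there is a \emph{string class}, meaning a class $\xi\in\h^3(E,\Z)$ with
$\iota^*\xi=\kappa$.

\begin{lemma}\label{lem:forms}
If $M$ is string, there are a closed 3-form $K$ on $E$ with integral periods and
a 2-form $\omega$ on $E\times G$ such that
\[
K_{pg}=K_p+H_g-d\omega,\qquad
\omega_{p,g}+\omega_{pg,g'}-\omega_{p,gg'}=\rho_{g,g'},\qquad
\omega_{p,1}=0 .
\]
\end{lemma}

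\begin{proof}
Choose a connection $A$ on $E$, with curvature $F=dA+A^2$ and Chern--Simons form
$C:=\tr(\frac13A^3-AF)$ \cite{CS}. Put $\omega:=\tr(A_p\bar\theta_g)$. The third
identity is clear, and the second follows from
\[
A_{pg}=g^{-1}A_pg+\theta_g=g^{-1}(A_p+\bar\theta_g)g,\qquad
\bar\theta_{gg'}=\bar\theta_g+g\bar\theta_{g'}g^{-1}.
\]
Using also $F_{pg}=g^{-1}F_pg$ and $d\bar\theta=\bar\theta^2$, we get
\[
C_{pg}-C_p-H_g=\tr(A^2\bar\theta+A\bar\theta^2-F\bar\theta)
=\tr(A\bar\theta^2-dA\,\bar\theta)=-d\omega .
\]
So the first identity holds for $K:=C-\pi^*B$, with any $B\in\Omega^3(M)$.

The form $dC=-\tr(F^2)$ is the pullback of a multiple of the first Pontryagin
form, which is exact because $M$ is string. We can thus choose $B$ so that $K$
is closed. Since $\iota^*K=H$, the sequence \eqref{eq:serre} shows that the
class of $K$ differs from the real image of a string class by an element of
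$\pi^*\h^3(M,\R)$. Adding a closed form to $B$ removes this difference, and then
$K$ has integral periods.
\end{proof}

For string $M$ we fix such forms, and a 2-cochain $h$ on $E$ with $\delta h=K$.
The cochains $w$ and $k$ are those of Section~\ref{sec:ext}.

\begin{lemma}\label{lem:f}
There is a 1-cochain $f$ on $E\times G$ with $f_{p,1}=0$ and
\begin{equation}\label{eq:f}
\delta f=h_p+w_g-h_{pg}-\omega .
\end{equation}
For all $\alpha\in LE$ and $\gamma,\gamma'\in LG$ it satisfies
\begin{equation}\label{eq:assoc}
f[\alpha,\gamma]+f[\alpha\gamma,\gamma']
=f[\alpha,\gamma\gamma']+k[\gamma,\gamma'] .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:forms} and the normalization of $w$, the right-hand side of
\eqref{eq:f} is closed and vanishes on $E\times\{1\}$. As $G$ is 2-connected,
every 2-cycle in $E\times G$ is homologous to one in $E\times\{1\}$. The
right-hand side therefore vanishes on all cycles, and \eqref{eq:f} has a
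solution $f$. Then $f_{p,1}$ is closed, and we replace $f$ by $f_{p,g}-f_{p,1}$.

The 1-cochain $e:=f_{p,g}+f_{pg,g'}-f_{p,gg'}-k_{g,g'}$ on $E\times G\times G$
is closed. Indeed, after inserting \eqref{eq:k} and \eqref{eq:f} into
$\delta e$, the terms with $h$ and $w$ cancel in pairs, and the forms cancel by
Lemma~\ref{lem:forms}. Since $\gamma$ and $\gamma'$ are contractible,
\[
e[\alpha,\gamma,\gamma']=e[\alpha,1,1]=f[\alpha,1]-k[1,1]=0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $M$ be string. We take the circle bundle $\cS:=T_h$ over $LE$, with the
fusion product of Proposition~\ref{prop:fusion}. For $(\alpha,u)\in\cS$ and
$(\gamma,v)\in\LG$ we define
\[
(\alpha,u)\cdot(\gamma,v):=(\alpha\gamma,\;u+v+f[\alpha,\gamma]).
\]
Since $f_{p,1}=0$, the central subgroup $\T$ acts by the principal action of
$T_h$. By Lemma~\ref{lem:ext} and \eqref{eq:assoc}, the formula is a right
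action of $\LG$. It covers the action of $LG$ on $LE$.

\emph{The action is smooth.} Locally on $LE\times LG=L(E\times G)$ choose a
filling $c$ of $(\alpha,\gamma)$. Its images $c_1,c_2,c_3$ under the maps
sending $(p,g)$ to $p$, $g$ and $pg$ are fillings of $\alpha$, $\gamma$ and
$\alpha\gamma$. Evaluating \eqref{eq:f} on $c$ gives
\[
\big(u+v+f[\alpha,\gamma]\big)+h(c_3)
=\big(u+h(c_1)\big)+\big(v+w(c_2)\big)-\int_c\omega+\text{const}.
\]
So in the three trivializations the action is addition of the fibre coordinates,
plus a smooth function of $(\alpha,\gamma)$.

\emph{The action is principal.} Composing local sections of $LE\to LM$ and of
$\cS\to LE$, we obtain a smooth section $s\colon U\to\cS$ near any point of
$LM$. The map $U\times\LG\to\cS|_U$, $(x,\beta)\mapsto s(x)\cdot\beta$, is
$\LG$-equivariant. It is a morphism of circle bundles covering a trivialization
$U\times LG\to LE|_U$, and hence a diffeomorphism. Thus $\cS$ is a spin
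structure.

\emph{The action preserves fusion.} Let $q_{ij}=(\alpha_i\cup\alpha_j,u_{ij})$
and $\beta_{ij}=(\gamma_i\cup\gamma_j,v_{ij})$, and let $f_i$ be the value of
$f$ on the path $(\alpha_i,\gamma_i)$. Both sides of \eqref{eq:compat} lie over
$\alpha_1\gamma_1\cup\alpha_3\gamma_3$. By \eqref{eq:add}, their second
components are $u_{12}+u_{23}+v_{12}+v_{23}$ plus $(f_1-f_2)+(f_2-f_3)$ on the
left and plus $f_1-f_3$ on the right. These agree, so $\cS$ is a fusion spin
structure.

\medskip

For the converse, let $\cS$ be a spin structure on $LM$ whose circle bundle
$\cS\to LE$ has a fusion product; we do not even need \eqref{eq:compat}. Choose
$q\in\cS$ over the constant loop at $p_0$. The map $\beta\mapsto q\cdot\beta$
gives an isomorphism $\LG\cong L\iota^*\cS$ of circle bundles. Let
$\psi_0\colon S^3\to G$ be a smooth generator of $\pi_3(G)$, and put
$\psi:=\iota\circ\psi_0$. By the Hurewicz theorem, $\psi_0^*$ is an isomorphism
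on $\h^3(-,\Z)$, and \eqref{eq:c1} gives
\[
c_1(L\psi^*\cS)=\tau(\pm\psi_0^*\kappa).
\]
By Proposition~\ref{prop:reg}, $\psi^*=\psi_0^*\circ\iota^*$ is surjective on
$\h^3(-,\Z)$. Hence so is $\iota^*$. There is therefore a string class, and $M$
is string. \qed

\end{document}
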